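# Convex Cover of Monotone Orthogonal Polygons is ∃ℝ-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** A convex cover of a polygon is a family of convex polygons whose union is that polygon. Finding a smallest one was shown NP-hard for simple polygons by Culberson and Reckhow [FOCS '88], and ∃ℝ-complete by Abrahamsen [FOCS '21]. On the other hand, polynomial algorithms are known for monotone mountains, and for covering a monotone orthogonal polygon with rectangles. To our knowledge, even NP-hardness of convex cover was open for monotone polygons and for orthogonal polygons.

In this paper, we show that the problem is ∃ℝ-complete for polygons that are both monotone and orthogonal. The reduction produces a linear number of vertices, so the ETH excludes a running time of $2^{o(n)}$. It also shows that optimal covers of such polygons can require coordinates of arbitrarily large algebraic degree.

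## 1 Introduction

Minimum Convex Cover is one of the oldest polygon decomposition problems. The input is a simple polygon $P$ with rational vertices and an integer $k$. The question is whether $P$ is the union of at most $k$ closed convex polygons, called *pieces*. Pieces may overlap, and their vertices may lie anywhere in $P$.

A polygon is *orthogonal* if its edges are axis-parallel. It is *monotone* if its intersection with every vertical line is connected. These restrictions concern $P$ only, and the pieces may still have slanted edges.

**Existential theory of the reals.** The class ∃ℝ consists of the problems that reduce in polynomial time to deciding whether a system of integer polynomial equations and inequalities has a real solution. It contains NP. We rely on the following result.

**Theorem 1** (Abrahamsen, Adamaszek and Miltzow [2]). *It is ∃ℝ-complete to decide whether a system of equations of the forms $a=1$, $a+b=c$ and $ab=1$ has a solution with all variables in $[1/2,2]$.*

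A *range* is a nonempty closed interval with rational endpoints. A *bounded system* consists of variables, each with a range contained in $[-2,2]$, and of equations $a+b=c$ and $ab=c$ between variables. Its *size* is the number of variables and equations. A variable with a one-point range acts as a constant, so solving bounded systems is ∃ℝ-hard.

**Exponential Time Hypothesis.** We use the ETH [12] only through the following consequence.

**Theorem 2** (Impagliazzo, Paturi and Zane [13]). *If the ETH holds, 3-SAT has no $2^{o(m)}$-time algorithm, where $m$ counts variables and clauses together.*

**Corners.** A *corner* of an orthogonal polygon is a convex vertex. Like the corners of a rectangle, it has type NW, NE, SW or SE. The types NW and SE are *opposite*, and so are NE and SW. The *quadrant* of a corner is the closed quadrant spanned by its two edges. Near a corner, the polygon coincides with this quadrant, which gives the following fact.

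**Lemma 3.** *A convex subset of $P$ that contains a corner lies in the quadrant of that corner.*

**Related work and remaining open questions for convex cover.** O'Rourke [14] showed, in today's terms, that Minimum Convex Cover is in ∃ℝ (see also [1]). It is NP-hard with holes [15] and without holes [7]. There are $O(\log n)$-approximations [8, 9], and a 6-approximation for simple polygons [6]. The closest result to ours is Abrahamsen's proof of ∃ℝ-completeness for simple polygons [1]. His polygons have slanted edges, and triangular spikes pointing both horizontally and vertically.

Restricting the polygon can help considerably. Covering a simple orthogonal polygon with axis-parallel rectangles is NP-hard [7], but takes polynomial time if the polygon is monotone [10, 11]. Minimum Convex Cover is polynomial for convex fans and for monotone mountains, that is, monotone polygons in which one of the two chains is a single edge [5, 6]. These algorithms match the cover with an equally large set of mutually invisible points. Browne [5] exhibited a monotone orthogonal polygon for which no such set exists. We are aware of neither a polynomial algorithm nor an NP-hardness proof for either class in the following question.

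**Open question 1.** *What is the complexity of Minimum Convex Cover on monotone polygons, and on orthogonal polygons?*

A well-known example of O'Rourke [14] is an orthogonal polygon whose optimal cover cannot be drawn on the extensions of its edges. For general simple polygons, irrational coordinates can be unavoidable [1].

**Open question 2.** *Does every orthogonal polygon with integer vertices have an optimal cover with rational vertices?*

**Organization.** Section 2 settles Open question 1 for both classes at once. Section 3 answers Open question 2 negatively and gives the ETH lower bound.

## 2 Convex Cover of Monotone Orthogonal Polygons is ∃ℝ-complete

**Theorem 4.** *Given a bounded system $\Phi$ of size $m$, one can compute in polynomial time a monotone orthogonal polygon $P$ with $O(m)$ vertices and an integer $k$ such that $P$ has a cover with at most $k$ pieces if and only if $\Phi$ has a solution. Hence Minimum Convex Cover is ∃ℝ-complete on monotone orthogonal polygons.*

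The polygon is a long hall with floor $y=-1$ and ceiling $y=1$. Forced rectangles cover all of it, except for some tiny *windows* near $y=0$ and some small pockets in the floor and ceiling.

A real value is stored in a rectangular pocket called a *well*. The well is shared by two thin pieces that leave it in opposite directions. Each of them crosses the hall and covers a second pocket, called a *notch*. If one piece tilts so as to cover more of a window, it covers less of the well, and the other piece must tilt to compensate. Constraints arise where two or three such pieces have to cover a window together.

Several ingredients have precedents. Masking most of the polygon by forced pieces, and storing a value in an edge that turns about a reflex vertex, are due to Abrahamsen [1]. Shared edges and three-line constraints appear in [2], and the restriction to tiny ranges appears in [3]. Bonnet and Giannopoulos [4] use forced guards to make an orthogonal pocket act as a pocket with a single corner. Our *shafts* do this with forced pieces.

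We first bring the equations into a form that our windows can express. We then arrange the gadgets along a line, build the polygon, and prove correctness. Until the polygon is built, $\delta\in(0,1/100]$ and $\kappa\in[1,2]$ are unspecified rationals.

### A single kind of inequality

Let
$$G(u,v,w)=(1+v)(1+w)-(1-u)(1-w)=u+v+2w+w(v-u).$$
On $[-1/2,1/2]^3$, this function increases in each argument. Moreover,
$$G(-v,-u,-w)=-G(u,v,w). \tag{1}$$
A *literal* is a variable or its negative. A *$G$-system* has variables with ranges contained in $[-\delta/2,\delta/2]$, and inequalities $G(a,b,\kappa c)\ge0$ on literals $a,b,c$.

**Lemma 5.** *Let $\varepsilon=\delta/1000$. From $\Phi$ one can compute a $G$-system $\Psi$ of size $O(m)$ whose solutions, restricted to the variables of $\Phi$, are exactly the solutions of $\Phi$ multiplied by $\varepsilon$. The triples of literals in $\Psi$ do not depend on $\delta$ or $\kappa$.*

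*Proof.* Multiply all ranges by $\varepsilon$, and add the constants $0$ and $\varepsilon$. Every auxiliary variable below has range $[-\delta/2,\delta/2]$.

By (1), two inequalities express $G(a,b,\kappa c)=0$, that is,
$$\frac{1+b}{1-a}=\frac{1-\kappa c}{1+\kappa c}.$$
Write $a\circ b=(1+a)(1+b)-1$. Each relation in the following list is expressed by earlier ones, using fresh variables $z,z'$.

1. For $c=a\circ b$, use $G(-a,c,\kappa z)=G(0,b,\kappa z)=0$. Here $z=-b/(\kappa(2+b))$.
2. For $c=2a-b$, use $b=a\circ z$ and $c=a\circ(-z)$. Here $z=(b-a)/(1+a)$.
3. For $c=a+b$, use $c=2z-0$ and $b=2z-a$.
4. For $c=ab$, use $z=a\circ b$, $z'=a+b$ and $z=z'+c$.
5. For $ab=\varepsilon c$, use $z=ab$ and $z=\varepsilon c$.

Relations 3 and 5 are the scaled equations of $\Phi$.

It remains to check that the auxiliary values fit in their ranges. If a relation holds and its arguments have absolute value at most $M\le1/3$, its fresh variables have absolute value at most $3M$. The nesting depth is at most five. So a scaled solution of $\Phi$ only needs values of absolute value at most $3^5\cdot2\varepsilon<\delta/2$. ∎

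### Layouts

A *layout* is a finite set of wells. Each well has an integer *position* $p$, a side (floor or ceiling), and a range contained in $[-\delta,\delta]$. It emits a *left beam* and a *right beam*. These are called floor beams or ceiling beams according to the side of the well.

A beam has an integer *target* $h$, with $h<p$ for a left beam and $h>p$ for a right beam. Its *run* is $|h-p|$ and its *end* is $2h-p$. Its *span* is the closed interval between $p$ and its end.

A *valuation* gives each well a value $t$ in its range. The right beam of that well then has *offset* $t$, and the left beam has offset $-t$.

Some targets are declared *sites*. The beams targeting a site must be exactly those in one row of the following table. We name each beam after its offset.

| Site | Beam $u$ | Beam $v$ | Beam $w$ | Constraints |
|---|---|---|---|---|
| copy | floor, right, any run | floor, left, any run | none | $u+v\ge0$ |
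| fork | floor, right, run 1 | floor, left, run 2 | ceiling, left, run 5 | $u+v\ge0$ and $\kappa u+w\ge0$ |
| product | floor, right, run 3 | floor, right, run 7 | ceiling, left, run 5 | $G(u,v,w)\ge0$ |

We also allow *mirrored* sites, in which left and right are exchanged and the constraints on the offsets stay the same. A valuation is *feasible* if it satisfies the constraints of all sites.

Finally, a layout must satisfy two conditions.

- **(L1)** The positions of the wells, the sites, and the ends of the beams are pairwise distinct.
- **(L2)** There is no pair of a floor beam and a ceiling beam such that the end of each lies in the span of the other.

**Lemma 6.** *From $\Psi$ one can compute a layout with $O(m)$ wells, and a designated well for each variable, such that the feasible valuations restricted to the designated wells are exactly the solutions of $\Psi$. Positions and targets have absolute value $O(m^2)$ and do not depend on $\delta$ or $\kappa$.*

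*Proof.* We use three gadgets, described here with center $0$. Each has one ceiling well at $0$, whose beams have targets $\pm5$ and ends $\pm10$. The other wells are on the floor. Each floor well has an *inner* beam, which targets $-5$ if the position is negative and $5$ otherwise. Its other beam is *outer*.

| Gadget | Site $-5$ | Site $5$ | Inputs | Outputs | Spare | Ends of inner beams, in the same order |
|---|---|---|---|---|---|---|
| source | none | mirrored product | none | $8,\ 12$ | none | $2,\ -2$ |
| splitter | fork | mirrored fork | $-6$ | $-3,\ 6$ | $3$ | $-4,\ -7,\ 4,\ 7$ |
| merger | product | mirrored fork | $-8,\ -12$ | $6$ | $3$ | $-2,\ 2,\ 4,\ 7$ |

Ranges are $[-\delta,\delta]$ unless stated otherwise. We write $i$, $o$, $\sigma$ and $t$ for the values of inputs, outputs, the spare well and the ceiling well.

- In a *source*, the ceiling well has range $\{0\}$. The constraint is $o_1+o_2\le0$.
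- In a *splitter*, the constraints are $o_1\le i$, $\kappa o_2\le t\le\kappa i$ and $o_2\le\sigma$. They imply $o_1,o_2\le i$.
- In a *merger*, the constraints are $G(i_1,i_2,-t)\ge0$, $\kappa o\le t$ and $o\le\sigma$. They imply $G(i_1,i_2,-\kappa o)\ge0$.

Conversely, suppose that the inputs and outputs of a splitter or merger lie in $[-\delta/2,\delta/2]$ and satisfy the implied inequalities. Then we can meet all its constraints by letting $\sigma$ be the value of the well at $6$ and setting $t=\kappa\sigma$.

To *link* an output to an input further right, we direct their outer beams to a common copy site. This imposes $i\le o$.

*The network.* Create a source for each variable of $\Psi$. Its first output is the designated well, and receives the range of the variable. Its second output represents the negative literal. Using linked splitters, produce one output for each occurrence of each literal.

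For each inequality $G(a,b,\kappa c)\ge0$, create two mergers. The inputs of the first are linked to outputs representing $a$ and $b$. The inputs of the second are linked to the output of the first and to an output representing $c$. The output of the second has range $\{0\}$.

Given a feasible valuation, read the variables from the designated wells. Every well representing a literal has value at most that literal. If $z$ is the output value of the first merger of an inequality, we get $G(a,b,-\kappa z)\ge0$ and $z+c\ge0$. Hence $G(a,b,\kappa c)\ge0$. Conversely, a solution of $\Psi$ gives a feasible valuation: give every well representing a literal the value of that literal, set $z=-c$, and make every link an equality.

*Placement.* Order the gadgets so that all links go forward. Number the links and the unlinked outer beams together from $1$ to $M$, and let $K=240(M+1)$. Center the gadgets, in order, at consecutive multiples of $K$.

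Item $j$ receives a target congruent to $K/4+30j$ modulo $K$. For a link, this is the first such integer to the right of its output. For an unlinked beam, it is the first such integer in the direction of the beam.

Modulo $K$, these targets are distinct and lie in $(K/4,3K/8)$. The ends belonging to item $j$ are within $12$ of $K/2+60j$ modulo $K$. They therefore lie in $(K/2,3K/4)$, and differ between items. The two ends of a link differ because its wells do. All other positions, sites and ends are within $12$ of a center, and are distinct by the table. This proves (L1).

For (L2), a ceiling beam has span $[0,10]$ and end $10$ relative to its center, or the mirror image of this. No outer beam ends in that span. The only inner beam whose span can contain $10$ comes from the well at $12$, and it ends at $-2$. ∎

### The polygon

Let $N\ge2$ be the largest absolute value of a position or an end. All runs are at most $N$. Since $N$ does not depend on $\delta$ or $\kappa$, we may now set
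$$\theta=\frac1{20},\qquad \gamma=\frac1{10^4N},\qquad \delta=\frac{\gamma}{100},\qquad \kappa=\frac{1+\gamma}{1-\gamma},\qquad W=10N.$$

**The lines of a beam.** Consider a beam with target $h$, run $r$ and end $e$, emitted by a well at $p$. Let $\ell(y)=1+y$ for a floor beam and $\ell(y)=1-y$ for a ceiling beam. For an offset $u$, define the line
$$\lambda(u):\quad x=p\pm\bigl(\theta+(s+u)\,\ell(y)\bigr),$$
with sign $+$ for a right beam and $-$ for a left beam. Let $H(u)$ be the closed half-plane to the left of $\lambda(u)$ for a right beam, and to its right for a left beam.

The number $s$ is chosen so that $\lambda(0)$ passes through the *aim* of the beam. The aim is $(h,0)$, with two exceptions.

- At a copy site, both beams aim at $(h,-\gamma)$.
- At a fork site, mirrored or not, beams $u$ and $w$ aim at $(h,\gamma)$. Beam $v$ aims at the point of height $2\gamma$ on the line $\lambda(0)$ of beam $u$.

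The aim differs from $(h,0)$ by at most $\gamma$ horizontally and $2\gamma$ vertically. Hence, for $|u|\le\delta$,
$$|s+u-(r-\theta)|\le\frac{\gamma+2\gamma N}{1-2\gamma}+\delta\le4\cdot10^{-4}.$$
In particular $0.9\le s+u\le N$, and the abscissa of $\lambda(u)$ at height $y$ is within $10^{-3}$ of
$$\begin{cases}p\pm\theta&\text{if }0\le\ell(y)\le\gamma,\\ h&\text{if }|y|\le3\gamma,\\ e\mp\theta&\text{if }2-\gamma\le\ell(y)\le2.\end{cases}\tag{2}$$

**Wells.** Consider a floor well at $p$ whose two beams have parameters $s$ and $s'$. It is realized by the rectangle
$$[p-\theta,p+\theta]\times[-1-D,-1],\qquad D=\frac{2\theta}{s+s'}.$$
For every $t$, the line $\lambda(-t)$ of its left beam and the line $\lambda(t)$ of its right beam meet at height $-1-D$. Their common point is the *split point* for $t$. Its abscissa is a nonconstant affine function of $t$ with rational coefficients. Ceiling wells are obtained by reflection.

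**Notches and shafts.** Every beam receives a notch and a shaft. We describe them for a left floor beam, the other three cases being reflections.

Let $u_0$ be the smallest offset of the beam allowed by the range of its well. The *foot* $(f,1)$ is the point where $\lambda(u_0)$ meets the ceiling. With $d=\theta/(s+u_0)$, define
$$\text{notch}=[f,f+\theta]\times[1,1+d],\qquad \text{shaft}=[f+\theta,f+2\theta]\times[-2,2].$$
By (2), their abscissas lie in $[e,e+1/5]$. Let $\mu$ be the line $\lambda(u_0)$ translated to the right by $2\theta$. It passes through the three points
$$(f+\theta,1+d),\qquad(f+2\theta,1),\qquad(p+\theta,-1).\tag{3}$$

```
           +-+
           | |  shaft
  notch  +-+ |
 --------+   +------------------  y = 1
          \   \
            \   \
      lambda  \   \  mu
                \   \
 ----------+ +----+   +---------  y = -1
           | |    +---+  well
           +-+
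```
*Figure 1. A left floor beam with its well, notch and shaft (not to scale).*

**Rooms and windows.** Remove from $[-W,W]\times[-1,1]$ all points with $|x-h|<2\gamma$ for some site $h$. The remaining rectangles are the *rooms*. We add three *strips* and two *end blocks*:
$$S_1=[-W-3,W]\times[\gamma-1,-\gamma],\qquad S_2=[-W-1,W+1]\times[\gamma,2\gamma],$$
$$S_3=[-W,W+3]\times[3\gamma,1-\gamma],$$
$$B_L=[-W-2,-W]\times[-2,\gamma],\qquad B_R=[W,W+2]\times[2\gamma,2].$$
Each site $h$ has two *windows*,
$$[h-2\gamma,h+2\gamma]\times[-\gamma,\gamma]\qquad\text{and}\qquad[h-2\gamma,h+2\gamma]\times[2\gamma,3\gamma].$$

**Assembly and budget.** Rooms, shafts, strips and end blocks are the *frame rectangles*. Wells and notches are the *pockets*. Let $P$ be the union of all frame rectangles, pockets and windows. The budget $k$ is the number of frame rectangles plus the number of beams.

Every vertical section of $P$ is an interval, and successive sections overlap in an interval of positive length. So $P$ is a simple monotone orthogonal polygon. It has $O(m)$ vertices and is computable in polynomial time. By (L1), no frame rectangle meets the interior of a pocket or of a window.

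**Lemma 7.** *Give the beams of a site offsets in $[-\delta,\delta]$. Their half-planes cover both windows of the site if and only if its constraints hold.*

*Proof.* By symmetry, assume that the site is not mirrored. Let $A(y),B(y),C(y)$ be the abscissas at height $y$ of the lines of beams $u,v,w$.

*Copy site.* The uncovered points are those with $A(y)<x<B(y)$. The function $A-B$ is increasing, and equals $(1-\gamma)(u+v)$ at $y=-\gamma$. If $u+v\ge0$, all points with $y\ge-\gamma$ are covered. Otherwise a point at height $-\gamma$ with $|x-h|\le\delta$ is uncovered.

*Fork site.* The uncovered points are those with $A(y)<x<\min(B(y),C(y))$. The function $A-B$ is increasing, $A-C$ is decreasing, and
$$(A-B)(2\gamma)=(1+2\gamma)(u+v),\qquad(A-C)(\gamma)=(1-\gamma)(\kappa u+w).$$
If both constraints hold, every uncovered point has $\gamma<y<2\gamma$, and so lies in neither window.

For the converse, note that $(C-A)(2\gamma)$ and $(B-A)(\gamma)$ are positive. Indeed, they exceed $2\gamma$ when all offsets vanish, and the offsets change them by less than $3\delta$. So if a constraint fails, the points just to the right of $(A(2\gamma),2\gamma)$ or of $(A(\gamma),\gamma)$ are uncovered. They lie in a window, because $|A-h|\le\gamma+2\delta$ at these heights.

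*Product site.* Translate so that $h=0$. Then
$$A=u+(3-\theta+u)y,\qquad B=v+(7-\theta+v)y,\qquad C=-w+(5-\theta+w)y.$$
The uncovered points are those with $\max(A,B)<x<C$. They exist exactly at the heights $y_1<y<y_2$, where
$$y_1=\frac{u+w}{2+w-u},\qquad y_2=-\frac{v+w}{2+v-w}.$$
A direct expansion gives
$$y_1-y_2=\frac{2\,G(u,v,w)}{(2+w-u)(2+v-w)}.$$
So uncovered points exist if and only if $G(u,v,w)<0$. They satisfy $|y|\le2\delta$ and $|x|\le15\delta$, and therefore lie in the lower window. ∎

### From a valuation to a cover

**Lemma 8.** *If the layout has a feasible valuation, then $P$ has a cover with $k$ pieces.*

*Proof.* Take all frame rectangles, and one piece per beam. For a left floor beam with offset $u$, this piece $Q$ consists of the points of
$$\bigl([f,p+\theta]\times[-1-D,1+d]\bigr)\cap H(u)$$
that lie on or to the left of $\mu$. The other cases are reflections.

We check that $Q\subseteq P$. Its points with $y\ge1$ lie in the notch or the shaft, by (3). Its points with $y\le-1$ lie in the well. A point of $[-W,W]\times[-1,1]$ outside $P$ has $|y|>1-\gamma$, and abscissa within $2\gamma$ of a site. By (2), the points of $Q$ at such heights have abscissa within $1/5$ of $p$ or of $e$. Neither of these integers is a site, by (L1).

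The piece $Q$ contains the notch, by (3) and because $u\ge u_0$. Within the well, $Q$ coincides with $H(u)$. The half-planes of the two beams of a floor well cover everything at or above the height of the split point, so the well is covered. Finally, if the target is a site, (2) shows that $Q$ coincides with $H(u)$ within its windows. These are covered by Lemma 7. ∎

### From a cover to a valuation

Fix a cover of $P$ with at most $k$ pieces. We show that it has the intended structure by counting corners. *Mark* the following corners of $P$:

- all four corners of each shaft and each room, except the SW corner of the first room and the NE corner of the last room;
- the NW, SW and SE corners of $B_L$, and the NW, NE and SE corners of $B_R$;
- the NW and SW corners of $S_1$, the NW and SE corners of $S_2$, and the NE and SE corners of $S_3$;
- the two corners of each well with $|y|>1$;
- the corner of each notch with $|y|>1$ that is not on its shaft.

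The marked corners of a frame rectangle share a weight of $1$ equally. Each marked corner of a pocket has weight $1/2$. There are as many notches, and as many marked well corners, as there are beams. So the total weight is $k$.

We also record the shape of $P\cap\{|y|>1\}$. By (L1), each of its components meets at most one pocket. The component of a pocket is attached to the hall along a segment of length $2\theta$, the *opening* of the pocket. For a notch, the opening includes the width of the shaft. A segment of $P$ that leads from such a component into the hall must cross the opening.

**Lemma 9.** *Every marked corner lies in exactly one piece. For each frame rectangle, one piece contains all its marked corners, and this piece lies inside the rectangle. Every other piece contains exactly two marked corners, and both belong to pockets.*

*Proof.* By Lemma 3, the corners in a piece have distinct types. We claim that two marked corners in a piece belong to the same rectangle unless their types are opposite.

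If both are western corners, or both eastern, Lemma 3 gives them the same abscissa. By construction and (L1), they then belong to the same rectangle.

If both are northern corners, they have the same height. Below $1$, the possible heights are $-\gamma,\gamma,2\gamma,1-\gamma$, and they identify the rectangles $S_1,B_L,S_2,S_3$. At height $1$, corners of different rooms are separated by the lower ceiling over a site. Above height $1$, the two corners lie in one component of $P\cap\{y>1\}$. Two rectangles in one component are a notch and its shaft, whose tops have different heights. Southern corners are handled in the same way, with the heights $3\gamma,2\gamma,\gamma,\gamma-1$ identifying $S_3,B_R,S_2,S_1$. This proves the claim.

Consequently, if a piece contains at least three marked corners, they all belong to one rectangle. In every case, then, a piece has weight at most $1$. As the total weight is $k$, each piece has weight exactly $1$, and no marked corner is covered twice.

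A piece of weight $1$ is of one of two kinds. It may contain all marked corners of a room, shaft or end block. Two of these are opposite, so the piece lies in that rectangle by Lemma 3. Otherwise it contains exactly two marked corners, both of weight $1/2$. These belong to strips or pockets.

A segment from a marked pocket corner through the opening has $|\Delta x/\Delta y|$ at most $2\theta/D$ or $2\theta/d$, hence at most $2N$. At heights in $[-1,1]$, it stays within $|x|\le5N+1<W$. So the marked corners of the strips are paired among themselves.

The quadrant of the NW corner of $S_1$ contains no marked SE corner of a strip. Hence the two corners of $S_1$ are paired. Similarly, the quadrant of the SE corner of $S_3$ contains no marked NW corner of a strip, so the two corners of $S_3$ are paired. This leaves the two corners of $S_2$. By Lemma 3, these three pieces lie in their respective strips. ∎

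For a beam $b$, let $Q_b$ be the piece containing the marked corner of its notch.

**Lemma 10.** *Let $b$ be a left floor beam. Then $Q_b$ contains the notch of $b$ and the SE corner of the well of $b$. Its points with $y<1$ lie on or to the left of $\mu$. The reflected statements hold for the other beams. Moreover, each well is covered by the pieces of its two beams.*

*Proof.* We first show that a piece meeting the interior of a pocket contains a marked corner of that pocket. By Lemma 9, the piece contains two marked pocket corners. If their types are not opposite, they are the two corners of a well. The piece then lies in the vertical slab of this well, which meets no other pocket. If their types are opposite, one has $y>1$ and the other has $y<-1$. The part of the piece with $y>1$ is convex, so it stays in the component of the first corner. Likewise, the part with $y<-1$ stays in the component of the second.

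Since pieces are closed, it follows that every pocket is covered by the pieces containing its marked corners. In particular, $Q_b$ contains the whole notch of $b$, including the point $(f+\theta,1+d)$. A segment from this point to a point with $y<1$ crosses the opening of the notch. By (3), this gives the statement about $\mu$.

The second marked corner of $Q_b$ is the SE corner of a floor pocket. So $Q_b$ meets the opening of that pocket. By Lemma 3 and (3), it does so at an abscissa in $[f,p+\theta]$. The abscissas of this opening are within $1/5$ of an integer, which is the position of a well or the end of a ceiling beam. That integer therefore lies in the span $[e,p]$ of $b$.

Suppose that the pocket is the notch of a ceiling beam $b'$. Then $Q_b=Q_{b'}$, and the same argument puts the end of $b$ in the span of $b'$. This contradicts (L2).

Thus $Q_b$ contains the SE corner of a floor well at a position $\pi(p)\le p$. Each such corner lies in only one piece, and this piece contains only one marked notch corner. So $\pi$ is an injection from the finite set of floor well positions to itself. An injection with $\pi(p)\le p$ for all $p$ is the identity.

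The other three kinds of beams are symmetric. The last assertion follows because the marked corners of each well now lie in the pieces of its own two beams. ∎

**Lemma 11.** *There is a feasible valuation in which the split point of each well is a vertex of a piece.*

*Proof.* Consider a floor well, ceiling wells being symmetric. Let $Q$ and $Q'$ be the pieces of its left and right beams. Let $g$ be the rightmost point of $Q'$ on the bottom edge of the well. By Lemma 3, this edge lies on a supporting line of $Q'$, so $g$ is a vertex of $Q'$. The piece $Q$ is closed and contains the rest of the edge to the right of $g$, including the SE corner. Hence $g\in Q$.

Give the well the value $t$ whose split point is $g$. Every segment from $g$ into the hall crosses the opening of the well. Therefore, above the floor, $Q$ lies in the half-plane $H(-t)$ of the left beam, and $Q'$ lies in the half-plane $H(t)$ of the right beam.

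By Lemma 10, each of these two pieces contains the foot of its notch, which lies on the line $\lambda(u_0)$ of its beam. So each of the two offsets is at least its smallest allowed value. This says exactly that $t$ is in the range of the well.

Suppose that a constraint fails at some site. By Lemma 7, the half-planes of its beams miss a point of a window. As they are closed, they also miss an interior point $q$ of that window. The point $q$ lies in no frame rectangle, and in no piece $Q_b$ of a beam targeting this site.

For any other beam $b$, the part of $Q_b$ with $|y|\le3\gamma$ lies between $\lambda(u)$ and $\mu$, where $u$ is the offset of $b$. By (2), its abscissas are within $1/5$ of the target of $b$, which is a different integer. So $q\notin Q_b$.

The pieces inside frame rectangles and the pieces $Q_b$ account for all $k$ pieces. Hence $q$ is uncovered, a contradiction. ∎

*Proof of Theorem 4.* By Lemmas 5 and 6, the system $\Phi$ is solvable if and only if the layout has a feasible valuation. By Lemmas 8 and 11, this holds if and only if $P$ has a cover with at most $k$ pieces. Hardness follows from Theorem 1, and membership in ∃ℝ is due to O'Rourke [14]. ∎

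## 3 Irrational Covers and ETH-Hardness

The values of the variables can be read from the vertices of any optimal cover. This answers Open question 2.

**Theorem 12.** *For every real algebraic number $\alpha$, there are a monotone orthogonal polygon with integer vertices and rationals $a$ and $b\ne0$ such that every minimum convex cover has a piece with a vertex of abscissa $a+b\alpha$.*

*Proof.* After multiplying $\alpha$ by a nonzero rational, we may assume that $|\alpha|<1$. Choose a nonzero rational polynomial vanishing at $\alpha$, scaled so that the absolute values of its coefficients sum to at most $1$. Give a variable $z$ a range in $[-1,1]$ that contains $\alpha$ and no other root. Evaluate the polynomial at $z$ by Horner's rule, and require the result to be $0$. All intermediate values lie in $[-1,1]$. This gives a solvable bounded system in which every solution has $z=\alpha$.

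For the corresponding polygon, a minimum cover has at most $k$ pieces. By Lemmas 5, 6 and 11, one of its pieces has a vertex at the split point for $\varepsilon\alpha$ in the designated well of $z$. The abscissa of this point has the required form, and keeps that form when the polygon is scaled to have integer vertices. ∎

Since beams cross freely in the hall, the reduction needs no crossover gadgets. Its linear size gives an exponential lower bound.

**Theorem 13.** *If the ETH holds, Minimum Convex Cover has no $2^{o(n)}$-time algorithm on monotone orthogonal polygons with $n$ vertices, even when the coordinates are rationals with $O(\log n)$ bits.*

*Proof.* Take a 3-SAT formula with $m$ variables and clauses in total. For each Boolean variable, introduce $z,\bar z\in[0,1]$ with $z\cdot z=z$ and $z+\bar z=1$. For each clause, require the product of the complements of its three literals to be $0$. This takes two multiplications.

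The resulting bounded system has size $O(m)$, and is solvable if and only if the formula is satisfiable. Theorem 4 gives a polygon with $\Theta(m)$ vertices. Each coordinate results from a constant number of arithmetic operations on integers of absolute value $O(m^2)$. The claim follows from Theorem 2. ∎

## 4 Perspectives

Minimum Convex Cover is as hard on monotone orthogonal polygons as on arbitrary simple polygons, although the same polygons can be optimally covered by rectangles in polynomial time.

Our reduction says nothing about approximation within a constant factor. Its polygons always have a cover with $k+1$ pieces, since one extra rectangle covers all windows. It also relies on wells, which cannot occur in a polygon that is monotone in both axis directions. This leaves two questions.

1. Does Minimum Convex Cover have a PTAS on monotone polygons?
2. Is it polynomial on orthogonal polygons that are monotone in both axis directions?
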